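\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\title{A short proof of the modification rule of monodromies in an $R_2$-move}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\Ker{\operatorname{Ker}}
\def\Int{\operatorname{Int}}
\def\Diff{\operatorname{Diff}}
\def\MCG{\operatorname{MCG}}
\def\id{\operatorname{id}}

\begin{document}

\begin{abstract}
Consider a fibration with two parallel circles of indefinite folds whose vanishing cycles are disjoint.
Hayano proved that, when the fiber genera are large enough, $R_2$-moves can change the monodromy between the circles by any mapping class which becomes trivial after surgery on either vanishing cycle.
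His proof finds generators for the group of such classes and realizes them one at a time.
We give a direct proof which needs no generators and shows that one move is enough.
With marked points, the same proof applies to fibers of small genus.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Auroux, Donaldson and Katzarkov \cite{ADK}, maps to surfaces with indefinite folds have been used to describe smooth $4$-manifolds by curves and mapping classes.
Two homotopic maps of this kind are related by a short list of moves (see \cite{Lek} and \cite{GK}, for example).
To use these moves in a combinatorial description, one has to know their effect on vanishing cycles and monodromies.

One such move is the {\it $R_2$-move}, in which the images of two fold arcs pass over each other as in the second Reidemeister move.
It occurs in Baykur's flip and slip \cite{Ba2} and in Williams' work on surface diagrams \cite{Wil}; conditions for its existence are given in \cite{Wil2}.
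Its effect on monodromies was determined by Hayano \cite{H}.
Suppose that two parallel fold circles have disjoint vanishing cycles $c$ and $d$, and let $\Phi_c$ and $\Phi_d$ be the homomorphisms of mapping class groups induced by surgery on these curves.
Under an assumption on the genera, \cite[Theorem 3.9]{H} states that every element of $\Ker\Phi_c\cap\Ker\Phi_d$ is realized as a change of monodromy by a sequence of $R_2$-moves.
This is the basis of the algorithm for flip and slip in \cite{H}.
Behrens and Hayano \cite{BH} later obtained an analogous result for cusp merges.

The proof in \cite{H} identifies $\Ker\Phi_c\cap\Ker\Phi_d$ with a subgroup of a surface braid group.
It finds generators of this subgroup by studying disks in a configuration space, with a separate argument when $c\cup d$ separates the fiber.
It then constructs a move for each generator and computes its monodromy.

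The purpose of this paper is to prove the same theorem, under the same assumptions, without these steps (see Theorem \ref{thm_main}).
Push one fold across the other, and let $S$ be the fiber over the resulting bigon.
An element of $\Ker\Phi_c\cap\Ker\Phi_d$ gives a diffeomorphism of $S$ with two isotopies to the identity, one for each kernel.
By the theorem of Earle and Eells \cite{EE} these isotopies are homotopic.
A homotopy between them defines a fiber-preserving diffeomorphism of the total space over a strip containing the bigon.
We draw the fold back after composing with this diffeomorphism, and read off the monodromy from the formula.
In particular, a single move suffices.

The model fibration and the first half of the move are taken from \cite{H}, and the critical points are reordered as in Milnor \cite[Theorem 4.1]{Mil}.
The two facts about surfaces that we quote are also used in \cite{H}.
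A link between the monodromy and loops of diffeomorphisms of the fiber over the bigon already appears in an example with torus fibers at the end of Gay and Kirby's paper \cite{GK}.

In Section \ref{sec_prelim}, we fix notation and state the quoted facts.
Section \ref{sec_main} contains the proof.
In Section \ref{sec_small}, which is not needed for the main theorem, we discuss fibers of small genus.

\section{Preliminaries}\label{sec_prelim}

\subsection{Fibrations and Morse functions}

All manifolds are oriented, and all maps and isotopies are smooth.
We put $I=[0,1]$ and $S^1=I/\partial I$.
An {\it indefinite fold} of a map from a $4$-manifold to a surface is a singularity with local model $(s,x,y,z)\mapsto(s,x^2+y^2-z^2)$.
Let $h_s:N\to I$ $(s\in S^1)$ be a family of Morse functions on a $3$-manifold whose critical points have index $1$ or $2$.
By the Morse lemma with parameters, all singularities of the map $(x,s)\mapsto(h_s(x),s)$ are indefinite folds.
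Every fibration in this paper has this form.

\subsection{Mapping class groups and surgery homomorphisms}

For a compact surface $F$, we denote by $\MCG(F)$ the group of isotopy classes of orientation-preserving diffeomorphisms of $F$, where diffeomorphisms and isotopies are the identity near $\partial F$.
We write $t_c$ for the Dehn twist along $c$.
For simple closed curves $c,d\subset F$, the subgroup $\MCG(F)(c,d)$ consists of the classes with a representative preserving both $c$ and $d$.

Let $F_c$ be the surface obtained from $F$ by replacing an annular neighborhood of $c$ with two disks.
A diffeomorphism preserving this annulus extends from its complement over the disks.
This defines the {\it surgery homomorphism} $\Phi_c$ from the stabilizer of $c$ to $\MCG(F_c)$.
A diffeomorphism supported in the interior of a subsurface will always be extended by the identity, without change of notation.

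We use two standard facts.

\begin{lem}[{\cite[Section 3.6]{FM}}]\label{lem_cut}
Let $F$ be a closed connected surface of genus at least $2$, and let $c\subset F$ be a simple closed curve which does not bound a disk.
Let $A$ be an annular neighborhood of $c$, and let $c_+,c_-\subset F\setminus A$ be curves parallel to the two components of $\partial A$.
Then the kernel of $\MCG(F\setminus\Int A)\to\MCG(F)$ is generated by $\tau_c=t_{c_+}t_{c_-}^{-1}$.
\end{lem}

Indeed, an element of the kernel is trivial on the punctured surface $F\setminus c$ by \cite[Proposition 3.20]{FM}, so it equals $t_{c_+}^kt_{c_-}^l$ by \cite[Proposition 3.19]{FM}.
Since $t_c$ has infinite order, $k+l=0$.

\begin{thm}[Earle--Eells \cite{EE}]\label{thm_EE}
Let $F$ be a closed surface all of whose components have genus at least $2$.
Then the identity component of $\Diff(F)$ is contractible.
In particular, any two isotopies from $\id_F$ to the same diffeomorphism are joined by a smooth family of such isotopies.
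\end{thm}

\section{Monodromies of a fibration over the annulus}\label{sec_main}

We work in the setting of \cite[Section 3]{H}.
Let $N$ be obtained from the product of a closed connected genus-$g$ surface with an interval by attaching a $1$-handle and then a $2$-handle.
Let $h:N\to I$ be a corresponding Morse function, with $\partial N=h^{-1}(\partial I)$ and with critical points $p_1,p_2$ of index $1,2$ and value $\frac49,\frac59$.
The level $\Sigma=h^{-1}(\frac12)$ has genus $g+1$.
It contains the belt circle $c$ of the $1$-handle and the attaching circle $d$ of the $2$-handle, which we assume to be disjoint and non-separating.
We put
\[
M=N\times S^1,\qquad f=h\times\id_{S^1}:M\to I\times S^1,\qquad \gamma=\{\tfrac12\}\times S^1 .
\]
The map $f$ has two fold circles $Z_i=\{p_i\}\times S^1$, and $\gamma$ runs between their images.

\begin{defn}\label{def_move}
An {\it $R_2$-move} of $f$ is a homotopy which starts at $f$, has the form $(x,s)\mapsto(h_{t,s}(x),s)$, and satisfies the following conditions:
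\begin{enumerate}
\item each $h_{t,s}$ is a Morse function with exactly two critical points $p_1,p_2$, of index $1,2$;
\item the homotopy is stationary near $\partial M$ and near $N\times\{0\}$;
\item an arc of the image of $Z_1$ is pushed across the image of $Z_2$, creating a bigon, and is then drawn back to its original position.
\end{enumerate}
\end{defn}

As in \cite{H}, the name refers to the creation and the removal of the bigon together.
The fiber over $(\frac12,0)$ is still $\Sigma$ after the move, so the monodromy along $\gamma$ is an element of $\MCG(\Sigma)$.
We will realize every element of
\[
K=\Ker\Phi_c\cap\Ker\Phi_d\subset\MCG(\Sigma)(c,d).
\]

Take disjoint annular neighborhoods $A_c,A_d$ of $c,d$, and put $P=\Sigma\setminus\Int(A_c\cup A_d)$.
Let $V$ and $W$ be the pairs of disks which replace $A_c$ and $A_d$ under surgery.
The surfaces obtained by surgery on $c$, on $d$, and on both curves are
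\[
\Sigma_c=P\cup V\cup A_d,\qquad \Sigma_d=P\cup A_c\cup W,\qquad S=P\cup V\cup W .
\]
If $P$ is connected, then $S$ has genus $g-1$.
Otherwise $(c,d)$ is called a {\it bounding pair}, and $S$ has two components, of genera $g_1$ and $g_2=g-g_1$.
Throughout this section we make the assumption of \cite[Theorem 3.9]{H}: $g\geq3$ in the first case, and $g_1,g_2\geq2$ in the second.
Equivalently, {\it every component of $S$ has genus at least $2$}.

\begin{lem}\label{lem_rep}
Every $\varphi\in K$ has a representative $T$ supported in $\Int P$ which, as a diffeomorphism of $S$, is isotopic to the identity both relative to $V$ and relative to $W$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem_rep}]
Take a representative $T$ preserving $c$ and $d$.
Since $S$ has no sphere component, $c$ does not bound a disk in $\Sigma_d$, and so it is not homotopic to its inverse there.
As $\Phi_d(\varphi)=1$, the map $T$ preserves the orientation of $c$, and hence each side of $c$.
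The same holds for $d$.
After an isotopy, we may therefore assume that $T$ is supported in $\Int P$.

We apply Lemma \ref{lem_cut} to $c\subset\Sigma_d$ and to $d\subset\Sigma_c$, taking $c_\pm$ and $d_\pm$ in $\Int P$.
It gives integers $m,n$ with
\[
[T]=\tau_c^m\ \text{ in }\MCG(P\cup W),\qquad [T]=\tau_d^n\ \text{ in }\MCG(P\cup V).
\]
The element $\tau_c$ is trivial in $\MCG(\Sigma)$, and also in $\MCG(P\cup V)$, where $c_\pm$ bound disks.
Likewise $\tau_d$ is trivial in $\MCG(\Sigma)$ and in $\MCG(P\cup W)$.
Thus $T\tau_c^{-m}\tau_d^{-n}$ still represents $\varphi$, and it is trivial in both $\MCG(P\cup W)$ and $\MCG(P\cup V)$.
This is the required representative.
\end{proof}

We next raise $p_1$ above $p_2$.
Let $\xi$ be a gradient-like vector field for $h$ such that the ascending disk $D_1$ of $p_1$ meets $\Sigma$ in $c$ and the descending disk $D_2$ of $p_2$ meets $\Sigma$ in $d$.
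The trajectories through $P$ run from $h^{-1}(0)$ to $h^{-1}(1)$.
We identify their union with $P\times I$, so that $h$ is the second projection.
The closure of its complement has two components $H_1\ni p_1$ and $H_2\ni p_2$, which meet $\Sigma$ in $A_c$ and $A_d$.
The levels of $H_1$ below $p_1$ and the levels of $H_2$ above $p_2$ are pairs of disks.

Take a function $\Sigma\to I$ which is supported in $\Int A_c$ and equals $1$ near $c$.
It extends to a smooth function $\mu:N\to I$ which is constant along trajectories, is supported in $H_1$, and equals $1$ near $p_1$.
Take also $\lambda:I\to[0,\frac29]$ which vanishes near $\partial I$, equals $\frac29$ near $\frac49$, and satisfies $\lambda'>-1$.
We define
\[
h_t=h+t\,\mu\cdot(\lambda\circ h):N\to I\qquad(t\in I).
\]
Away from $p_1$ and $p_2$ we have $\xi(h_t)=(1+t\mu\lambda'(h))\,\xi(h)>0$, and near these points $h_t-h$ is constant.
Thus $h_t$ is a Morse function with the same critical points, indices and gradient-like vector field as $h$.
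Moreover,
\[
h_t(p_1)=\frac{4+2t}{9},\qquad h_t=h\ \text{ on }(P\times I)\cup H_2\text{ and near }\partial N .
\]

Fix $u_1,u_2$ with $h_1(p_2)=\frac59<u_1<u_2<\frac23=h_1(p_1)$.
The level $h_1^{-1}(u_1)$ consists of a copy of $P$, two disks in $H_1$, and two disks in $H_2$.
We identify it with $S$, so that $V=S\cap H_1$ and $W=S\cap H_2$.

\begin{lem}\label{lem_isotopy}
Let $T$ be as in Lemma \ref{lem_rep}.
There is an isotopy $\Psi_s:N\to N$ $(s\in I)$ which is the identity near $p_1$ and $p_2$ and satisfies:
\begin{enumerate}[\rm(a)]
\item $\Psi_s=\id$ for $s\leq\frac13$, and $\Psi_s=\Psi_1$ for $s\geq\frac23$;
\item $h_1\circ\Psi_s=h_1$ for all $s$;
\item $h_t\circ\Psi_1=h_t$ for all $t$, and $\Psi_1|_\Sigma=T$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem_isotopy}]
Lemma \ref{lem_rep} gives two isotopies of $S$ from $\id$ to $T$, one fixing $W$ and one fixing $V$.
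We use the first for $u\leq u_1$ and the second for $u\geq u_2$, and interpolate between them by Theorem \ref{thm_EE}.
After reparametrizing, we obtain a smooth family $T_{s,u}\in\Diff(S)$, with $s,u\in I$, such that
\[
\begin{array}{ll}
T_{s,u}=\id\quad(s\leq\tfrac13), \qquad & T_{s,u}=T\quad(s\geq\tfrac23),\\[.4em]
T_{s,u}|_W=\id\quad(u\leq u_1), \qquad & T_{s,u}|_V=\id\quad(u\geq u_2).
\end{array}
\]

Every trajectory outside $D_1\cup D_2$ meets $S$ exactly once.
To a point $x$ on such a trajectory we assign the pair $(y,u)$, where $y$ is the point at which the trajectory meets $S$ and $u=h_1(x)$.
This gives a diffeomorphism
\[
N\setminus(D_1\cup D_2)\ \cong\ (S\times I)\setminus\Bigl(\{v_1,v_2\}\times[\tfrac23,1]\ \cup\ \{w_1,w_2\}\times[0,\tfrac59]\Bigr),
\]
where $v_1,v_2\in V$ are the points which flow into $p_1$, and $w_1,w_2\in W$ are the points which come from $p_2$.
In these coordinates we put
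\[
\Psi_s(y,u)=(T_{s,u}(y),u).
\]
This diffeomorphism of $S\times I$ fixes $V\times[u_2,1]$ and $W\times[0,u_1]$ pointwise.
Hence it restricts to $N\setminus(D_1\cup D_2)$, and it is the identity on the parts of this set lying in $H_1\cap\{h_1\geq u_2\}$ and $H_2\cap\{h_1\leq u_1\}$.
The latter two sets are neighborhoods of $D_1$ and $D_2$, so $\Psi_s$ extends by the identity to an isotopy of $N$.

Properties (a) and (b) hold by construction.
The map $\Psi_1$ equals $T\times\id$ on $P\times I$, where every $h_t$ is the second projection, and it is the identity elsewhere.
This gives (c).
\end{proof}

We can now prove the main theorem, which is \cite[Theorem 3.9]{H} with one move in place of a sequence.

\begin{thm}\label{thm_main}
Assume that $g\geq3$ if $(c,d)$ is not a bounding pair, and that $g_1,g_2\geq2$ if it is.
For every $\varphi\in\Ker\Phi_c\cap\Ker\Phi_d$, a single $R_2$-move changes $f$ into a fibration whose monodromy along $\gamma$ is $\varphi$.
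\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Take $T$ and $\Psi_s$ as in Lemmas \ref{lem_rep} and \ref{lem_isotopy}.
Let $\rho:I\to I$ be a bump function which vanishes near $\partial I$, increases to $1$, equals $1$ on $[\frac13,\frac23]$, and then decreases.
For $t\in I$ we define
\[
f_t(x,s)=\bigl(h_{t\rho(s)}(x),\,s\bigr),\qquad
\tilde f_t(x,s)=\bigl(h_{(1-t)\rho(s)}(\Psi_s^{-1}(x)),\,s\bigr).
\]
For $s\notin[\frac13,\frac23]$, properties (a) and (c) give $\tilde f_t(x,s)=f_{1-t}(x,s)$.
In particular $\tilde f_t=f$ for $s$ near $0$ and $1$, so $\tilde f_t$ is a smooth map on $M=N\times S^1$.
For $s\in[\frac13,\frac23]$, we have $\rho(s)=1$, and (b) gives $\tilde f_0(x,s)=f_1(x,s)$.
Thus $\tilde f_0=f_1$ on all of $M$, and we can follow the homotopy $f_t$ by the homotopy $\tilde f_t$.

The combined homotopy is an $R_2$-move.
Condition (1) holds because $\Psi_s$ is the identity near the critical points.
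Near $\partial N$ every $h_t$ equals $h_1$, which $\Psi_s$ preserves, so (2) holds as well.
The image of $Z_2$ does not move.
The image of $Z_1$ under $f_t$ is the graph of $s\mapsto\frac19(4+2t\rho(s))$, and $\tilde f_t$ retraces this motion.
This is (3).

The final map is $\tilde f_1(x,s)=(h(\Psi_s^{-1}(x)),s)$.
Its fiber over $(\frac12,s)$ is $\Psi_s(\Sigma)\times\{s\}$.
The maps $\Psi_s|_\Sigma$ trivialize these fibers over $0\leq s\leq1$, starting from the identity of $\Sigma$.
The monodromy along $\gamma$ is therefore $[\Psi_1|_\Sigma]=[T]=\varphi$.
\end{proof}

\begin{rem}
No other monodromies can occur, as observed in the proof of \cite[Lemma 3.8]{H}.
Indeed, $\Phi_c$ and $\Phi_d$ send the monodromy along $\gamma$ to the monodromies along the two boundary circles (see \cite{Ba}), and these remain trivial under $R_2$-moves.
\end{rem}

\begin{rem}
With our choice of $t\rho$, as in \cite{H}, the two fold images touch along a segment at the moment of crossing.
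To obtain a single quadratic tangency instead, replace $t\rho$ by a family of bump functions $\rho_t$ from $0$ to $\rho$ whose maximum passes the value $\frac12$ once, non-degenerately, and replace $(1-t)\rho$ by $\rho_{1-t}$.
The proof is unchanged.
\end{rem}

\begin{rem}
By condition (2), the move can be performed inside any fibration which contains a copy of $h\times\id:N\times I\to I\times I$.
There it changes the parallel transport along the middle line by $\varphi$.
This is what the algorithm for flip and slip in \cite[Theorem 4.1(2)]{H} requires of the theorem; we do not repeat the rest of that argument.
\end{rem}

\section{Fibers of small genus}\label{sec_small}

We keep the notation of Section \ref{sec_main}, but drop the assumption on the genera.
Marked points can take its place, as they do in \cite[Section 5]{H}.
Let $X\subset\Int P$ be a finite set.
Then $X\times I\times S^1\subset M$ is a union of disjoint sections of $f$.
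We denote by $\Phi_c^X$ and $\Phi_d^X$ the surgery homomorphisms for the mapping class groups in which diffeomorphisms and isotopies fix $X$ pointwise.

\begin{thm}\label{thm_marked}
Assume that every component of $S\setminus X$ has negative Euler characteristic.
For every $\varphi\in\Ker\Phi_c^X\cap\Ker\Phi_d^X$, there is an $R_2$-move of $f$, stationary on the above sections, after which the monodromy along $\gamma$ relative to these sections is $\varphi$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_marked}]
We repeat the argument of Section \ref{sec_main} with diffeomorphisms and isotopies fixing $X$.
The assumption on the genera was used in two places.

In Lemma \ref{lem_rep}, we needed $c$ and $d$ to be essential in $\Sigma_d$ and $\Sigma_c$.
By the present assumption, neither bounds a disk with at most one marked point.
The results of \cite{FM} used for Lemma \ref{lem_cut} allow marked points, so the proof of Lemma \ref{lem_rep} applies.

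In Lemma \ref{lem_isotopy}, we needed the identity component of $\Diff(F,X\cap F)$ to be simply connected for each component $F$ of $S$.
For genus at least $2$ with no marked point, for the torus with one, and for the sphere with three, this is proved in \cite{EE}.
Adding a point $x$ to a marked set $Y$ preserves the property, because the fibration $\Diff(F,Y\cup\{x\})\to\Diff(F,Y)\to F\setminus Y$ has aspherical base.

The resulting isotopy $\Psi_s$ fixes $X\times I$ pointwise, and $h_t=h$ on this set.
Hence the move is stationary on the sections, and the monodromy is the class of $T$ relative to $X$.
\end{proof}

Without marked points, Theorem \ref{thm_main} fails whenever $S$ has a torus component.
The following example is a version of the one in \cite{GK}.

\begin{exmp}
Let $\iota:\Sigma\to N$ be the inclusion.
If $\varphi$ is realized by $R_2$-moves, then projecting the fibers over $\gamma$ to $N$ shows that $\iota\circ\varphi$ is homotopic to $\iota$.

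Suppose that a component $S_0$ of $S$ is a torus.
Take curves $e,e'\subset\Int P$ which cut $S_0$ into two annuli, one containing $V\cap S_0$ and the other containing $W\cap S_0$.
These curves are isotopic in both $\Sigma_c$ and $\Sigma_d$, so $\varphi=t_et_{e'}^{-1}$ belongs to $K$.
The manifold $N$ is homotopy equivalent to $S$ with two arcs attached, one joining the disks of $V$ and one joining the disks of $W$.

If $(c,d)$ is a bounding pair, take a loop which crosses each of $c,d,e$ once and misses $e'$.
Then $\varphi$ changes its class in $H_1(N)$ by $\pm[e]\neq0$.
If $(c,d)$ is not a bounding pair, then $\pi_1(N)=\pi_1(S_0)*\langle x\rangle*\langle y\rangle$.
Here $x$ is a loop in $\Sigma$ which crosses $c$ once and misses $d\cup e\cup e'$.
The loop $y$ misses $c\cup e'$; it crosses $e$ along an arc, crosses $d$ once, and returns along the same arc.
Then $\varphi$ sends $xy$ to $xe^{\pm1}ye^{\mp1}$, which is not conjugate to $xy$.
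In both cases $\varphi$ is not realized.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{ADK} D. Auroux, S. K. Donaldson and L. Katzarkov, {\it Singular Lefschetz pencils}, Geom. Topol. {\bf 9} (2005), 1043--1114.

\bibitem{Ba2} R. \.I. Baykur, {\it Existence of broken Lefschetz fibrations}, Int. Math. Res. Not. (2008), Art. ID rnn101.

\bibitem{Ba} R. \.I. Baykur, {\it Topology of broken Lefschetz fibrations and near-symplectic four-manifolds}, Pacific J. Math. {\bf 240} (2009), 201--230.

\bibitem{BH} S. Behrens and K. Hayano, {\it Elimination of cusps in dimension $4$ and its applications}, Proc. Lond. Math. Soc. (3) {\bf 113} (2016), 674--724.

\bibitem{EE} C. J. Earle and J. Eells, {\it A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. {\bf 3} (1969), 19--43.

\bibitem{FM} B. Farb and D. Margalit, {\it A primer on mapping class groups}, Princeton Math. Ser. 49, Princeton University Press, 2012.

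\bibitem{GK} D. T. Gay and R. Kirby, {\it Fiber-connected, indefinite Morse $2$-functions on connected $n$-manifolds}, Proc. Natl. Acad. Sci. USA {\bf 108} (2011), 8122--8125.

\bibitem{H} K. Hayano, {\it Modification rule of monodromies in an $R_2$-move}, Algebr. Geom. Topol. {\bf 14} (2014), 2181--2222. Statement numbers refer to the 2012 preprint, arXiv:1203.4299.

\bibitem{Lek} Y. Lekili, {\it Wrinkled fibrations on near-symplectic manifolds}, Geom. Topol. {\bf 13} (2009), 277--318.

\bibitem{Mil} J. Milnor, {\it Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem{Wil} J. D. Williams, {\it Uniqueness of surface diagrams of smooth $4$-manifolds}, arXiv:1103.6263.

\bibitem{Wil2} J. D. Williams, {\it Existence of two-parameter crossings, with applications}, arXiv:1411.1742.

\end{thebibliography}

\end{document}
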